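\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
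\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\diag}{diag}

\title[Quantum hyperbolic invariants of punctured torus bundles]
{Volume Conjecture and quantum hyperbolic invariants: once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hyperbolic once-punctured torus bundles $M$, and the weights, for which the quantum hyperbolic invariants (QHI) grow at the exponential rate $\Vol(M)/2\pi$. This happens exactly when the weights satisfy a parity condition and $M$ contains no closed embedded surface of odd Euler characteristic. In that case we give an asymptotic equivalent. It follows that the Volume Conjecture for the QHI fails for infinitely many manifolds, whichever weights are chosen. For the monodromies $\pm L^2R$ there is no exponential growth at all.
\end{abstract}

\maketitle
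\tableofcontents

\section{Introduction}

\subsection{Main result}
Baseilhac and Ben Aribi \cite{BBA} computed the growth rate of the \emph{quantum hyperbolic invariants} (QHI) of the figure-eight knot complement. It is either the volume divided by $2\pi$ or zero, according to a parity condition on the weights. In this paper we treat all hyperbolic once-punctured torus bundles, the figure-eight knot complement being the simplest one. We prove that exactly one more condition is needed for the volume to appear. This condition is topological, and it fails for infinitely many bundles.

Let $\varphi\in SL(2,\Z)$ with $|\Tr\varphi|>2$. Let $M$ be the corresponding once-punctured torus bundle and $\lambda$ the boundary of a fibre. The QHI $\Hh_N(M,\rho,k_f,k_c)$ are indexed by the odd integers $N\ge3$ and defined up to roots of unity \cite{AGT}. They depend on an augmented $PSL(2,\C)$-character $\rho$, which lies in a Zariski open subset $\Omega(M)$ of the geometric component, and on a flattening weight $k_f$ and a charge weight $k_c$.

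Put $l\kappa=k_f-i\pi k_c$. The number $l\kappa(\lambda)$ is a logarithm of the dilation factor $\delta_\rho(\lambda)$. The latter has a regular square root $p(\rho)$ on $\Omega(M)$, equal to $1$ at the hyperbolic holonomy $\rho_{hyp}$ (see Section \ref{sec:weights}). So the weights determine a sign
\[
\varepsilon:=p(\rho)\,e^{-l\kappa(\lambda)/2}\in\{-1,+1\}.
\]
Both signs occur for every $\rho$. At $\rho_{hyp}$, the condition $\varepsilon=-1$ reads $l\kappa(\lambda)\in2\pi i(2\Z+1)$.

We call $M$ \emph{obstructed} if it contains a closed embedded surface of odd Euler characteristic. By Lemma \ref{lem:colours}, this happens if and only if some $u\in\Z^2$ satisfies
\begin{equation}\label{eq:arith}
\varphi u\equiv u \pmod 2\quad\text{and}\quad \det(u,\varphi u)\equiv2\pmod 4 .
\end{equation}
For instance, $M$ is unobstructed when $\Tr\varphi$ is odd, and obstructed when $4$ divides $\Tr\varphi$. Let $\ft_N$ be the number of fixed points of $\varphi$ in $(\Z/N)^2$, so that $1\le\ft_N\le|\Tr\varphi-2|$.

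\begin{teo}\label{teo:main}
Fix $\rho\in\Omega(M)$ and weights $k_f,k_c$, and write $\Hh_N=\Hh_N(M,\rho,k_f,k_c)$.

\smallskip\noindent (a) If $\varepsilon=-1$ and $M$ is unobstructed, there is a constant $C>0$ such that
\[
|\Hh_N|\sim C\sqrt{\ft_N}\,\exp\Big(\frac N{2\pi}\Vol(M)\Big).
\]
(b) If $\varepsilon=-1$ and $M$ is obstructed, there is $v(M)<\Vol(M)$, depending only on $M$, such that
\[
\limsup_{N\to\infty}\frac{2\pi}N\log|\Hh_N|\le v(M).
\]
(c) If $\varepsilon=+1$, then $\displaystyle\limsup_{N\to\infty}\frac{2\pi}N\log|\Hh_N|\le0$.
\end{teo}

The constant $C$ is given in \eqref{eq:C}. The Volume Conjecture for the QHI goes back to \cite{Kyoto,GT}. Since the growth rate depends on the weights, its weakest form asks that, for each cusped manifold, \emph{some} choice of weights gives the volume. This was observed numerically for three manifolds in \cite{AGT}. Theorem \ref{teo:main} proves this form for the unobstructed bundles and disproves it for all the others. The next result shows that the conjecture cannot be rescued by letting $k_f$ vary with $N$. Here $L$ and $R$ are the two elementary unipotent matrices.

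\begin{teo}\label{teo:LLR}
Let $\varphi=\pm L^2R$. For every $\rho\in\Omega(M)$, every $k_c$, and every sequence of flattening weights $k_{f,N}$,
\[
\limsup_{N\to\infty}\frac{2\pi}N\log|\Hh_N(M,\rho,k_{f,N},k_c)|\le0 .
\]
\end{teo}

For $\varphi=LR$, Theorem \ref{teo:main}(a) sharpens the exponential case of \cite{BBA}. In cases (b) and (c) we prove upper bounds only; in particular we do not extend the lower bound which \cite{BBA} gives in the subexponential case. We also leave open whether surfaces of odd Euler characteristic are the only obstruction for other cusped manifolds.

\begin{remark}{\rm
For $\varphi=LR$, the sign $\varepsilon$ is the limit of the parameter $\mathbf u_{1,N}$ in \cite[Theorem 1.2]{BBA}. The statement of \cite[Theorem 1.1]{BBA} uses instead the parity of $(l\kappa(\lambda)-\Log\delta_\rho(\lambda))/2\pi i$. The two criteria agree when $\Re\,p(\rho)>0$, in particular near $\rho_{hyp}$. They are opposite when $\Re\,p(\rho)<0$, and it is then $\varepsilon$ that governs the growth.}
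\end{remark}

\noindent{\bf Relations to earlier work.}
To our knowledge, the figure-eight knot complement was the only cusped manifold for which the growth rate of the QHI had been established. The closest other results concern the invariants of Bonahon, Wong and Yang \cite{BWY1}. Their volume conjecture is proved for $\varphi=LR$ in \cite{BWY2}, and with varying puncture weights in \cite{PW}. According to \cite{PW}, a proof for once-punctured torus bundles under an assumption on the volume has been announced; see \cite{Pa} for four-punctured sphere bundles under a similar assumption. Those invariants are closely related to the QHI \cite{GD,GY2}, but they involve $e^{4\pi i/N}$ where the QHI involve $e^{2\pi i/N}$. Our theorems therefore neither prove nor contradict the conjecture of \cite{BWY1}.

Several ingredients are borrowed. The operator form of the state sum comes from \cite{Ka,GD}, and sums of the shape \eqref{eq:statesum} appear in \cite{BWY1,GY1}. Combining Poisson summation with the saddle point method is Ohtsuki's approach \cite{Oh}. The use of convexity at the geometric saddle is familiar from \cite{AK,BGP}. The geometric input is volume rigidity \cite{Fr} and the work of Gu\'eritaud and Futer \cite{Gu}. The usual difficulty is to bound the non-geometric Fourier coefficients, and this is where assumptions on the volume tend to enter. We handle it by a Morse-theoretic deformation of all the coefficients at once.

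\smallskip
\noindent{\bf Plan of the paper.}
Section \ref{sec:geom} describes the gluing equations of $M$ and bounds the volume of their approximate solutions. Section \ref{sec:QHI} computes the state sum. Section \ref{sec:analysis} proves a general asymptotic theorem for sums of quantum dilogarithms, which is not specific to torus bundles. Section \ref{sec:end} concludes.

\smallskip
\noindent{\bf Notations.}
We put $\zeta=e^{2\pi i/N}$ and $q=-e^{\pi i/N}$, so that $q^2=\zeta$ and $q^N=1$. The standard basis of $\Z^n$ is $(e_j)$, and $\one=\sum e_j$. For $v\in\Z^n$ we write $x^v=\prod x_j^{v_j}$ and $(1+x)^v=\prod(1+x_j)^{v_j}$. The principal logarithm is $\Log$, the Bloch--Wigner dilogarithm is $D$, and
\[
\Vv(x):=\sum_jD(-x_j).
\]

\subsection{Triangulation version of the upper bounds}
The layered triangulation $T$ of $M$ has $n$ tetrahedra. In Section \ref{sec:geom} we attach to it a symmetric integer matrix $A$, a vector $b\in\Z^n$, a set $\Kk\subset\{0,1\}^n$ and signs $\fs(v)$ for $v\in\Kk$. A point $\bw$ of the quantum gluing variety has a \emph{load} $\bp\in\C^*$, and a reduced state sum $\Hh_N^{red}(\bw)$. For $|p_*|=1$ we consider sequences of points $x\in(\C\setminus\{0,-1\})^n$ such that
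\begin{align}
(1+x_j)^2\,x^{-Ae_j}\,p_*^{-b_j}&\longrightarrow1&&\text{for all }j,\label{eq:approx}\\
(1+x)^v\,x^{-Av/2}&\longrightarrow\fs(v)&&\text{for all }v\in\Kk.\label{eq:approxsign}
\end{align}

\begin{teo}\label{teo:triang}
Let $(\bw_N)$ be a sequence of points of the quantum gluing varieties, lying over a fixed point of the geometric component of the gluing variety of $T$. Assume that $-\bp_N\to p_*$. Then $\limsup\frac{2\pi}N\log|\Hh_N^{red}(\bw_N)|$ is at most the supremum of $\limsup\Vv(x)$ over the sequences satisfying \eqref{eq:approx} and \eqref{eq:approxsign}.
\end{teo}

\subsection{Structure of the proof}
\begin{enumerate}[label=\Roman*)]
\item (The obstruction, Lemma \ref{lem:colours}) The complete hyperbolic structure satisfies \eqref{eq:approxsign} exactly when $M$ is unobstructed.
\item (Approximate solutions, Proposition \ref{prop:gap}) For $p_*=1$, a sequence satisfying \eqref{eq:approx} reaches the volume of $M$ only by converging to the complete structure. Degenerating sequences need not come from representations of $\pi_1(M)$. We compare them with two-bridge links.
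\item (The state sum, Propositions \ref{prop:statesum} and \ref{prop:fourier}) The QHI are $n$-fold sums of quantum dilogarithms. A Gauss sum modulo $2$ decides which Fourier modes occur, and produces the signs $\fs(v)$.
\item (A cycle, Lemma \ref{lem:cycle}) Such a sum is, up to a negligible error, the integral over one relative cycle, whose coefficients tie the modes together.
\item (Lowering the cycle, Lemma \ref{lem:deform}) The cycle can be pushed down to the highest critical level. If that level is geometric, a single saddle point remains, and we compute its contribution.
\end{enumerate}

\section{Geometric setup}\label{sec:geom}

\subsection{The quantum gluing varieties}\label{sec:gluing}
Up to conjugacy, $\varphi$ is $\pm$ a word of length $n\ge2$ in $L$ and $R$ containing both letters. The infinite cyclic cover of $M$ contains a sequence $(S_j)_{j\in\Z}$ of ideally triangulated fibres. One passes from $S_{j-1}$ to $S_j$ by a diagonal exchange, and a tetrahedron $\Delta_j$ fills the space between them. Each edge is created by one exchange and removed by a later one, never the next. The quotient is the layered triangulation $T$ of $M$, with tetrahedra indexed by $\Z/n$. It is geometric and is the Epstein--Penner decomposition of $M$ \cite{La,Gu}.

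As in \cite{GD}, order the vertices of $\Delta_j$, compatibly with the orientation, so that $[02]$ is removed and $[13]$ is created. These two edges have \emph{type} $2$. The edges $[01]$, $[23]$ have type $0$, and $[12]$, $[03]$ have type $1$. Each of the last two pairs is a single edge of $S_{j-1}$ and of $S_j$.

Let $\tau_j\in\{0,1\}$ be the type in $\Delta_j$ of the edge removed by $\Delta_{j+1}$; it records the $j$-th letter of the word. It is also the type in $\Delta_{j+1}$ of the edge created by $\Delta_j$. Indeed, the sides of a triangle come in the cyclic order (removed, type $0$, type $1$) in $S_{j-1}$, and (created, type $1$, type $0$) in $S_j$. Call $j$ a \emph{hinge} if $\tau_{j-1}\ne\tau_j$. Thus $\Delta_{j+1}$ removes the edge created by $\Delta_{j-1}$ exactly when $j$ is not a hinge. Put
\begin{equation}\label{eq:A}
\begin{gathered}
\sigma_j=1-2\tau_j,\qquad a_j=\tau_{j-1}+\tau_j,\qquad b_j=\tau_j-\tau_{j-1},\\
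(Az)_j=\sigma_{j-1}z_{j-1}+a_jz_j+\sigma_jz_{j+1}.
\end{gathered}
\end{equation}
The matrix $A$ is symmetric, and $(A\one)_j=2-a_j\equiv b_j \pmod 2$.

A point of the \emph{quantum gluing variety} assigns numbers $\bw_{j,r}$ to the edges of type $r$ of $\Delta_j$, as follows \cite[Section 2.1]{BBA}. The powers $w_{j,r}=\bw_{j,r}^N$ are shape parameters, that is, $w_{j,r+1}=1/(1-w_{j,r})$. We have $\bw_{j,0}\bw_{j,1}\bw_{j,2}=-q^{-1}$, and the product of the $\bw$'s around each edge is $q^{-2}$. For $N=1$ this is Thurston's gluing variety. We denote by $G_{hyp}$ its component through the complete structure. Every $\rho\in\Omega(M)$ is encoded by a point of $G_{hyp}$.

Define the \emph{coordinate} of an edge of $S_j$ to be $-q$ times the product of the $\bw$'s at this edge in the tetrahedra above $S_j$. Put $\bx_j=-q\bw_{j,2}$, so that $\bw_{j,1}^{-1}=\bw_{j,0}\bx_j$. The passage from $S_{j-1}$ to $S_j$ obeys the following rules:
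\begin{equation}\label{eq:rules}
\parbox{0.8\textwidth}{the removed edge has coordinate $\bx_j$ and the created edge has coordinate $\bx_j^{-1}$; the coordinate of the edge of type $0$ is multiplied by $\bw_{j,0}^{-2}$, and that of the edge of type $1$ by $\bw_{j,0}^{2}\bx_j^2$.}
\end{equation}
So the product $\bp$ of the three coordinates, the \emph{load}, does not depend on $j$. The edge removed by $\Delta_{j+1}$ has coordinate $\bx_{j+1}$ in $S_j$. In $S_{j-1}$ its coordinate is $\bp\bx_{j-1}/\bx_j$ if $j$ is a hinge, and $\bx_{j-1}^{-1}$ otherwise. In all four cases for $(\tau_{j-1},\tau_j)$, this gives
\begin{equation}\label{eq:qglue}
\bw_{j,0}^{-2}=\bx^{Ae_j}\,\bp^{b_j}.
\end{equation}
The classical coordinates $x_j=\bx_j^N=-w_{j,2}$ and $p=\bp^N$ therefore satisfy
\begin{equation}\label{eq:glue}
(1+x_j)^2=x^{Ae_j}\,p^{b_j}.
\end{equation}
Conversely, a solution of \eqref{eq:glue} with $x_j\ne0,-1$ defines coordinates on all the $S_j$ which obey \eqref{eq:rules}, and hence a solution of Thurston's equations. Its volume is $\Vv(x)$. Exchanging $\tau$ with $1-\tau$ amounts to inverting $p$ and all the $x_j$.

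The same computation can be made additively for dihedral angles. The coordinates are replaced by the exterior angles of the $S_j$, whose sum vanishes for the complete structure. One finds Gu\'eritaud's parametrization, in which the angles of types $0,1,2$ of $\Delta_j$ are
\begin{equation}\label{eq:angles}
\tfrac12(A\alpha)_j,\qquad \alpha_j-\tfrac12(A\alpha)_j,\qquad \pi-\alpha_j .
\end{equation}
Let $P$ be the compact polytope of the $\alpha\in\R^n$ for which these numbers are non-negative. The total volume of the tetrahedra is a concave function on $P$. It has a unique maximum, equal to $\Vol(M)$, at the complete structure, where all angles are positive \cite{Gu}. At this structure $p=1$ and $x_j=x_j^{hyp}=e^{z_j^0}$, where
\begin{equation}\label{eq:geo}
-\pi<\Im z^0_j=-\alpha_j<0,\qquad \Log(1+e^{z^0_j})=\tfrac12(Az^0)_j .
\end{equation}

\subsection{Weights}\label{sec:weights}
Let $x',x''$ be the classical coordinates of two consecutive edges around the puncture of $S_j$. Developing the six triangles around the puncture shows that the holonomy of $\lambda$, suitably oriented, is conjugate to
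\begin{equation}\label{eq:periph}
z\longmapsto p^2z+(1+p)(1+x'+x'x'').
\end{equation}
Hence $\delta_\rho(\lambda)=p^2$. This defines the function $p(\rho)$ of the introduction.

The boundary weight $\kappa(\lambda)$ is the product of the $\bw^{\pm1}$ at the corners cut off by a normal curve \cite[Section 2.2]{BBA}. In the cusp triangulation, $\lambda$ is a path with six edges, and with two vertices for each edge of $S_j$. A parallel normal curve turns around each vertex. Along each of the six edges it cuts off the opposite corner, whose inverse parameter is $-q$ times the product of the two other parameters of the triangle. Therefore $\kappa(\lambda)=\bp^2$. On the other hand $\kappa(\lambda)=e^{l\kappa(\lambda)/N}$, since $\lambda$ is null-homologous in $M$. Taking $N$-th powers identifies the remaining sign:
\begin{equation}\label{eq:load}
\bp=\varepsilon\,e^{l\kappa(\lambda)/2N}.
\end{equation}

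\subsection{The obstruction}
Put
\[
\Kk=\{v\in\{0,1\}^n\mid Av\in2\Z^n\},\qquad \fs(v)=(-1)^{(v+\one)\cdot Av/2}\quad(v\in\Kk).
\]

\begin{lem}\label{lem:colours}
(i) For $v\in\Kk$ we have $b\cdot v=0$, and $(1+x)^v=x^{Av/2}$ on $G_{hyp}$.

\noindent(ii) The following are equivalent: $\fs(v)=-1$ for some $v\in\Kk$; $M$ is obstructed; \eqref{eq:arith} holds for some $u$.
\end{lem}

\begin{proof}
Colour each edge by the class of its slope in $\F_2^2\setminus\{0\}$. Each $S_j$ has one edge of each colour, and an exchange preserves the colour. Let $c_j$ be the colour exchanged by $\Delta_j$. Then $c_{j+1}\neq c_j$, and $c_{j+1}=c_{j-1}$ exactly when $j$ is not a hinge. In other words $c_{j-1}+a_jc_j+c_{j+1}=0$. So the non-zero solutions of the recursion $Av=0$ over $\F_2$ are the sequences $v_j=\det(c,c_j)$, one for each colour $c$. Such a sequence is $n$-periodic exactly when $\varphi$ fixes $c$.

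Fix such a colour. Then $v_j=0$ exactly when $\Delta_j$ exchanges the colour $c$. Let $n_c$ be the number of these $j\in\Z/n$; it is positive because there is a hinge. The zeros of $v$ are isolated, and they cut $\Z/n$ into $n_c$ intervals of ones. By the recursion, an interval of length one contains no hinge, and a longer one has hinges exactly at its two ends. In both cases the $b_j$ sum to zero over the interval, so $b\cdot v=0$. By \eqref{eq:glue} the function $(1+x)^vx^{-Av/2}$ has square $1$. It is thus constant on $G_{hyp}$, and it equals $1$ by \eqref{eq:geo}. This proves (i).

Next,
\[
\tfrac12(v+\one)\cdot Av=\sum_jv_j+\sum_j\sigma_jv_jv_{j+1}\equiv n_c\pmod2,
\]
so $\fs(v)=(-1)^{n_c}$. An exchange of colour $c$ replaces a primitive vector $u'$ by $\pm u'+2u''$, where $u''$ has another colour. Hence $\det(u,\varphi u)\equiv2n_c\pmod4$ when $u$ is the edge of colour $c$ in $S_0$. This residue depends only on $u$ modulo $2$.

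Finally, consider the closed surface that meets each $S_j$ in the simple closed curve parallel to its edge of colour $c$, and has one saddle in each tetrahedron exchanging this colour (compare \cite{BW}). Its Euler characteristic is $-n_c$. By the Wang sequence, $H_2(M;\F_2)$ is the kernel of $\varphi-1$ on $\F_2^2$, so these surfaces represent all non-zero classes. The Euler characteristic modulo $2$ of a closed surface embedded in an orientable $3$-manifold is its triple self-intersection number, which depends only on its class. This proves (ii).
\end{proof}

\subsection{Approximate solutions}
We use the following results of Francaviglia \cite{Fr}. Consider a solution of the gluing equations of an ideal triangulation of a cusped hyperbolic manifold. Its volume depends only on its holonomy, and can be computed with any equivariant placement of the ideal vertices. It is at most the hyperbolic volume, with equality only for the complete structure. In particular it vanishes when the holonomy is solvable: in a finite cover, all vertices can then be sent to a common fixed point.

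\begin{prop}\label{prop:gap}
Consider a sequence satisfying \eqref{eq:approx}.
\begin{enumerate}[label=(\roman*)]
\item If $p_*=1$, then $\limsup\Vv(x)\le\Vol(M)$. If moreover $\Vv(x)\to\Vol(M)$, then $x\to x^{hyp}$.
\item If $p_*=-1$, then $\Vv(x)\to0$.
\item If $\varphi=\pm L^2R$ and \eqref{eq:approxsign} holds, then $\Vv(x)\to0$, whatever $p_*$ is.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that each $x_j$ converges in $\C\mathbb P^1$. Call $j$ \emph{degenerate} if the limit is $0$, $-1$ or $\infty$. In that case $D(-x_j)\to0$.

\smallskip\noindent\underline{Step 1: A degenerate neighbour of a non-degenerate index has limit $-1$.}
Put $s_j=\log|x_j|$, $r_j=\sigma_js_j$ and $r_j'=\sigma_js_{j+1}$. Since $a_j-1=-(\sigma_{j-1}+\sigma_j)/2$, taking moduli in \eqref{eq:approx} gives
\begin{equation}\label{eq:trop}
\log\big|(1+x_{j})^2/x_{j}\big|=r_{j-1}-\tfrac12r_{j-1}'+r_{j}'-\tfrac12r_{j}+o(1).
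\end{equation}
We claim that $g_j:=r_j'-\max(r_j,0)$ is bounded above. Suppose that $g_j\to+\infty$ along a subsequence. Then $r_j'\to+\infty$, so the left side of \eqref{eq:trop} at the index $j+1$ is $r_j'+o(1)$. Moreover $r_{j+1}=\pm r_j'$, with the minus sign exactly when $j+1$ is a hinge. So $\max(r_{j+1},0)=(r_j'+r_{j+1})/2$, and we obtain
\[
g_{j+1}=r'_j-r_j+o(1)=g_j+\max(-r_j,0)+o(1).
\]
By induction all the $g_j$ tend to $+\infty$, and $g_{j+1}-g_j\to+\infty$ at every hinge $j$. Summing over a period gives a contradiction. Reversing the order of the indices shows that $r_j-\max(r_j',0)$ is bounded above too.

Now let $j$ be non-degenerate. Then $r_j$ and $r'_{j-1}$ are bounded, so $r_j'$ and $r_{j-1}$ are bounded above. Their sum is bounded by \eqref{eq:trop}. Hence $s_{j-1}$ and $s_{j+1}$ are bounded, which proves the assertion.

\smallskip\noindent\underline{Step 2: Runs.}
Assume that $p_*=\pm1$ and that some index is degenerate. Consider a maximal run of non-degenerate indices, renumbered $1,\dots,k$. By Step 1, the limits solve \eqref{eq:glue} for $1\le j\le k$, with $p=p_*$ and $x_0=x_{k+1}=-1$.

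Suppose first that the run contains no hinge. We may assume $(1+x_j)^2=x_{j-1}x_{j+1}$. Choose square roots $\xi_j$ of the $x_j$ with $\xi_{j-1}\xi_{j+1}=1+\xi_j^2$ for $1\le j\le k$. With $\xi_{-1}=\xi_{k+2}=0$, this relation also holds for $j=0$ and $j=k+1$. It implies that $(\xi_{j-1}+\xi_{j+1})/\xi_j$ is independent of $j$. So $(\xi_0,\dots,\xi_{k+1})$ is an eigenvector of a real symmetric tridiagonal matrix, and the ratios $\xi_j/\xi_0$ are real. The $x_j$ are therefore real, and the run has volume $0$.

Suppose now that the run contains a hinge. Then the letters $\tau_0,\dots,\tau_k$ define a hyperbolic two-bridge link $K$ and a geometric triangulation of its complement (\cite{SW}, \cite[Appendix A]{Gu}). This triangulation is obtained by performing the same $k$ exchanges on the four-punctured sphere, where each slope carries two edges and each exchange uses two tetrahedra. The first surface is then folded along the two edges of the slope created by $\Delta_0$, and its four other edges are identified. The last surface is folded in the same way along the slope removed by $\Delta_{k+1}$.

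Give both tetrahedra of the $j$-th layer the shapes of $\Delta_j$. The coordinates on the surfaces obey \eqref{eq:rules}. Hence, before folding, the product of the shapes at an edge is $1$, up to one correcting factor for each end surface that contains the edge. This factor is minus the coordinate of the edge for the first surface, and the inverse of that for the last. For a fold edge it equals $1$, since $x_0=x_{k+1}=-1$. For the four edges that are identified, the factors have product $p_*^{\pm2}=1$. So the shapes solve the gluing equations of $S^3\setminus K$, and
\begin{equation}\label{eq:run}
2\sum_{j=1}^kD(-x_j)\le\Vol(S^3\setminus K).
\end{equation}
In the complete structure on $S^3\setminus K$, the two tetrahedra of a layer have the same angles, by symmetry. These are given by \eqref{eq:angles} for some $\alpha_1,\dots,\alpha_k$, with $\alpha_0=\alpha_{k+1}=\pi$, because a fold has exterior angle $\pm\pi$ \cite[Appendix A]{Gu}.

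\smallskip\noindent\underline{Step 3: Proof of (i).}
If no index is degenerate, the limit solves the gluing equations of $M$, and volume rigidity applies. Otherwise, define $\alpha\in\R^n$ by the values just found on each run with a hinge, and by $\alpha_j=\pi$ elsewhere. When $\alpha_j=\pi$, the numbers \eqref{eq:angles} are non-negative for all $\alpha_{j\pm1}\in[0,\pi]$. So $\alpha\in P$, and $\alpha$ is not the complete structure. By \eqref{eq:run}, $\lim\Vv(x)$ is at most the volume of $\alpha$, which is less than $\Vol(M)$.

\smallskip\noindent\underline{Step 4: Proof of (ii).}
If no index is degenerate, $\lambda$ has trivial holonomy by \eqref{eq:periph}. So the fibre group has abelian image, and the holonomy of $M$ is solvable. For a run with a hinge, the holonomy of a meridian of $K$ is an affine map with linear part $p_*=-1$, hence an involution. The group of $K$ is generated by two meridians, so its image is dihedral. In every case the volume is $0$.

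\smallskip\noindent\underline{Step 5: Proof of (iii).}
Here $n=3$, and we may take $(\tau_1,\tau_2,\tau_3)=(0,1,0)$. If some but not all indices were degenerate, all limits would lie in $\C^*$ by Step 1, and \eqref{eq:approx} would fail at a degenerate index. So we may assume that no index is degenerate. The vector $v=(0,1,1)$ has $Av=(2,0,0)$ and $\fs(v)=-1$. The limit therefore satisfies
\[
(1+x_1)^2=x_2x_3,\qquad(1+x_2)^2=p_*x_1x_2/x_3,\qquad(1+x_2)(1+x_3)=-x_1 .
\]
Write $1+x_1=y$, $x_2=-yt$ and $x_3=-y/t$. The third equation gives $y=t+t^{-1}-1$, hence $(1+x_2)/(1+x_3)=-t^3$. The quotient of the last two equations then gives $t=p_*$. So $x_1$ is real and $x_3=\bar x_2$, and $\Vv(x)=0$.
\end{proof}

\section{The QHI}\label{sec:QHI}

\subsection{Functions in the state sums}
For $u^N+v^N=1$ put
\[
\omega(u,v|t)=\prod_{k=1}^t\frac v{1-u\zeta^k},\qquad g(u)=\prod_{k=1}^{N-1}(1-u\zeta^{-k})^{k/N}.
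\]
For $y^N=1$ define
\[
\Psi_j(y)=\frac{g(\bw_{j,0})}{g(1)}\sum_{t\in\Z/N}\omega(\bw_{j,0},\bw_{j,1}^{-1}|t)\,q^{t^2}y^t .
\]

\begin{lem}\label{lem:Psi}
We have $\Psi_j(y)=\bw_{j,0}(1+q\bx_jy)\Psi_j(\zeta y)$ and $\prod_y|\Psi_j(y)|=1$.
\end{lem}

\begin{proof}
Write $(u,v)=(\bw_{j,0},\bw_{j,1}^{-1})$. The coefficients $\phi(t)$ of $\Psi_j$ satisfy $(1-u\zeta^t)\phi(t)=vq\zeta^{t-1}\phi(t-1)$. Multiplying by $y^t$ and summing gives the first identity, since $v=u\bx_j$. As $\bx_j^N\ne-1$, it shows that $\Psi_j$ has no zero.

The product $\prod_y\Psi_j(y)$ is a rational function of $(u,v)$. Multiplying $v$ by $\zeta$ permutes its factors. Multiplying $u$ by $\zeta$ shifts the argument $t$ of $g\omega$ by one, up to a root of unity, so it permutes the moduli of the factors. Thus $\sum_y\log|\Psi_j(y)|$ is a harmonic function of $u^N\in\C\setminus\{0,1\}$, of at most logarithmic growth. It is bounded near $0$, where the sums become Gauss sums. It tends to $0$ as $(u,v)\to(1,0)$, where only the term $t=0$ survives. Hence it vanishes identically.
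\end{proof}

We normalize Faddeev's quantum dilogarithm by
\[
\Phi_N(z)=\exp\Big(\frac14\int_{\R+i0}\frac{e^{-izt/\pi}\,dt}{t\sinh(t)\sinh(t/N)}\Big),\qquad|\Im z|<\pi+\frac\pi N .
\]
The following facts are standard; see \cite{AK} or \cite[Sections 3.1 and 3.2]{BBA}. The function $\Phi_N$ is meromorphic on $\C$, with poles only on $i(\pi,\infty)$ and zeros only on $-i(\pi,\infty)$. It satisfies
\begin{equation}\label{eq:func}
\Phi_N\big(z-\tfrac{i\pi}N\big)=(1+e^z)\,\Phi_N\big(z+\tfrac{i\pi}N\big),\qquad
\Phi_N(z)=(1-e^{Nz})\,\Phi_N(z+2\pi i).
\end{equation}
Uniformly on compact subsets of $|\Im z|<\pi$,
\begin{equation}\label{eq:semi}
\Phi_N(z)=\exp\Big(\frac N{2\pi i}\Li_2(-e^z)+O(1/N)\Big).
\end{equation}
Summing a geometric series under the integral sign gives, for $|\Im\ell|<2\pi$,
\begin{equation}\label{eq:prod}
\prod_{|k|<N/2}\Phi_N\Big(\frac{\ell+2\pi ik}N\Big)=\Phi_1(\ell)\in\C^* .
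\end{equation}
Finally, define a continuous function on $\C$ by
\[
\psi(s+i\theta)=-\int_0^\theta\log|1+e^{s+it}|\,dt .
\]
On $\Uu:=\C\setminus\{i\theta\mid|\theta|\ge\pi\}$, it is the imaginary part of the analytic continuation of $\Li_2(-e^z)$. By Jensen's formula, $\psi(z+2\pi i)=\psi(z)-2\pi\max(s,0)$.

\begin{lem}\label{lem:upper}
We have $\log|\Phi_N(z)|\le\frac N{2\pi}\psi(z)+o(N)$, uniformly on compact subsets of $\C\setminus i[\pi,\infty)$.
\end{lem}

\begin{proof}
Iterate the first equation of \eqref{eq:func} along the vertical segment joining $z$ to a neighbourhood of the real axis, where \eqref{eq:semi} applies. This produces a Riemann sum for $\frac N{2\pi}\psi(z)$. If $\Im z\geq0$, the segment avoids the zeros of $1+e^z$ and the convergence is uniform. If $\Im z<0$, the logarithms occur with a plus sign. We bound them above by $\max(\log|1+e^{s+it}|,-B)$ and then let $B\to\infty$.
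\end{proof}

\subsection{The state sum of $M$}
We recall the definition of the QHI on $T$ \cite{GT,AGT,GD}. Each face carries a copy of $\C^N$, with basis $(\se_k)_{k\in\Z/N}$. The tetrahedron $\Delta_j$ carries the matrix dilogarithm
\[
\mathcal L_j(\se_k\otimes\se_l)=\frac{g(\bw_{j,0})}{g(1)}\sum_{t\in\Z/N}\zeta^{k(l-k-t)}q^{k^2}\,\omega(\bw_{j,0},\bw_{j,1}^{-1}|t)\;\se_{k+t}\otimes\se_{l-k-t},
\]
which maps the faces $[012],[023]$ to the faces $[013],[123]$.

Let $\sS\se_k=\zeta^k\se_k$ and $\sT\se_k=\se_{k+1}$. If $YY'=\zeta^cY'Y$, write $[YY']=q^{-c}YY'$ for the Weyl-ordered product. To the sides $01$, $12$, $02$ of a face with ordered vertices, attach the \emph{side operators} $\sS^{-1}$, $[\sS\sT^{-1}]$, $\sT$. The two vertex orderings of a face of $T$ differ by a cyclic permutation. The face carries the power of the unitary matrix
\[
\mathcal Q_N\se_k=N^{-1/2}\sum_l\zeta^{-kl}q^{-l^2}\se_l
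\]
which matches the side operators of the two orderings; conjugation by $\mathcal Q_N$ acts by $\sT\mapsto\sS^{-1}\mapsto[\sS\sT^{-1}]\mapsto\sT$.

Up to a factor of modulus one, $\Hh_N^{red}(\bw)$ is the total contraction of these tensors. The invariant $\Hh_N$ is its product with the \emph{symmetry defect} $\prod_j(\bw_{j,0}^{-c_{j,1}}\bw_{j,1}^{c_{j,0}})^{(N-1)/2}$, where $c$ is an integer charge encoding $k_c$. For fixed $\rho$ and $k_c$, the modulus of the defect does not depend on $k_f$ and tends to a constant $C_0>0$.

\begin{prop}\label{prop:statesum}
With division by $4$ taken in $\Z/N$, we have
\begin{equation}\label{eq:statesum}
|\Hh_N^{red}(\bw)|=\sqrt{\ft_N}\;N^{-n/2}\,\Big|\sum_{k\in(\Z/N)^n}\zeta^{k\cdot Ak/4}\prod_{j=1}^n\Psi_j(\zeta^{k_j})\Big| .
\end{equation}
\end{prop}

\begin{proof}
A direct check gives $\mathcal L_j=K\,\Psi_j(E)$, where
\[
E=\sT\otimes\sS^{-1},\qquad K(\se_k\otimes\se_l)=\zeta^{kl}q^{-k^2}\se_k\otimes\se_{l-k}.
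\]
Note that $E$ is the product of the two side operators of the removed edge. Conjugation by the unitary operator $K$ acts by
\[
\sS\otimes1\mapsto\sS\otimes1,\quad1\otimes\sS\mapsto\sS\otimes\sS,\quad1\otimes\sT\mapsto\sS\otimes\sT,\quad\sT\otimes1\mapsto\sT\otimes[\sS\sT^{-1}].
\]
Denote by $Y$ and $Y'$ the side operators below and above $\Delta_j$, and by $E'$ the product of those of the created edge. The formulas above give
\begin{equation}\label{eq:flip}
Y_{01}\mapsto Y'_{01},\quad Y_{23}\mapsto Y'_{23},\quad[Y_{12}E]\mapsto Y'_{12},\quad[Y_{03}E]\mapsto Y'_{03},\quad E\mapsto E'^{-1}.
\end{equation}

For an oriented edge $e$ of $S_j$, let $E_e$ be the product of its two side operators. Let $G_e$ be the side operator on its left divided by the one on its right. The $E_e$ commute with each other up to factors $\zeta^{\pm2}$, and their Weyl-ordered product is $1$. As $N$ is odd, they generate a copy of $M_N(\C)$. The $G_e$ generate its commutant, and their Weyl-ordered monomials are indexed by $H_1(S_j;\Z/N)$. By \eqref{eq:flip}, $K$ respects both algebras and this indexing.

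So the product of all the operators $K$ and $\mathcal Q_N$ over a period splits as $U\otimes U'$, with $U$ and $U'$ unitary. Conjugation by $U'$ permutes the $N^2$ monomials in the $G_e$ as $\varphi^{\pm1}$ does. Hence $|\Tr U'|^2=\Tr\mathrm{Ad}(U')=\ft_N$.

On the first factor, let $E_j$ be the operator of the edge removed by $\Delta_j$, pulled back to $S_0$. Then $E_{j+n}=U^{-1}E_jU$, and the remaining trace is
\[
\Tr\big(U\Psi_n(E_n)\cdots\Psi_1(E_1)\big)=\sum_k\Gamma(k)\prod_j\Psi_j(\zeta^{k_j}).
\]
Here $\Gamma(k)=\Tr\big(U\Pi_n(k_n)\cdots\Pi_1(k_1)\big)$, and $\Pi_j(l)$ is the rank one spectral projector of $E_j$ for the eigenvalue $\zeta^l$. By \eqref{eq:flip}, the $E_e$ obey the rules \eqref{eq:rules} with $\bw_{j,0}=\bp=1$. Comparing with \eqref{eq:qglue}, and using the commutation relations of the side operators, we get
\[
[E_{j+1}^{\sigma_j}E_j^{a_j}E_{j-1}^{\sigma_{j-1}}]=1,\qquad E_jE_{j+1}=\zeta^{2\sigma_j}E_{j+1}E_j .
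\]
By the second relation, unit eigenvectors of $E_j$ and $E_{j+1}$ have scalar products of modulus $N^{-1/2}$. So $|\Gamma(k)|=N^{-n/2}$. The two relations also give $E_{j+1}^{\sigma_j}E_{j-1}^{\sigma_{j-1}}=\zeta^{a_j}E_j^{-a_j}$, and then
\[
E_{j+1}^{\sigma_j}\,\Pi_j(l-1)\,E_{j-1}^{\sigma_{j-1}}=\zeta^{-a_jl}\,\Pi_j(l+1).
\]
Inserting this in the trace yields $\Gamma(k+e_j)=\zeta^{(Ak)_j}\Gamma(k-e_j)$. Since $N$ is odd, it follows that $\Gamma(k)=\Gamma(0)\zeta^{k\cdot Ak/4}$.
\end{proof}

\subsection{The Fourier modes}
Let $(\bw_N)$ lie over a fixed point of $G_{hyp}$. Put $\ell_j=\Log(-x_j)$, and write $-\bp_N=e^{H_N/N}$ with $H_N=O(N)$. Thus $e^{H_N}=-p$. Put $Q=A/2$ and $\Lambda=\Z^n+Q\Z^n$. For $m_0\in\frac12\Z^n$ define
\begin{gather}
L_N=\frac{A\ell+H_Nb}{4\pi i}+Nm_0,\label{eq:L}\\
F_N(z)=\exp\Big(\frac N{4\pi i}z\cdot Qz+L_N\cdot z\Big)\prod_{j=1}^n\Phi_N\Big(z_j+\frac{\ell_j}N\Big).\label{eq:F}
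\end{gather}

\begin{prop}\label{prop:fourier}
There is $m_0$ such that $e^{2\pi im_0\cdot v}=\fs(v)$ for all $v\in\Kk$; we take $m_0=0$ if $M$ is unobstructed. For this choice,
\[
|\Hh_N^{red}(\bw_N)|=(1+o(1))\sqrt{\ft_N}\,N^{-n/2}\,|\Sigma_N|,\qquad
\Sigma_N=\sum_{k\in(\Z/N)^n}\gamma(k)F_N\Big(\frac{2\pi ik}N\Big).
\]
The summand is $N$-periodic, and
\[
\gamma(k)=\sum_{m\in\Lambda/\Z^n}c_me^{2\pi im\cdot k},\qquad|c_0|^2=2^{-n}|\Kk| .
\]
Only finitely many functions $\gamma$ occur as $N$ varies.
\end{prop}

\begin{proof}
Let $f(k)$ be the summand of \eqref{eq:statesum}. Translate $k$ so that the number $X_j$, formerly $\bx_j\zeta^{k_j}$, becomes $-e^{(\ell_j+2\pi ik_j)/N}$. By Lemma \ref{lem:Psi} and \eqref{eq:qglue},
\[
\frac{f(k+e_j)}{f(k-e_j)}=\frac{X^{Ae_j}\,\bp^{b_j}}{(1+q^{-1}X_j)(1+qX_j)} .
\]
Let $F_N^0$ be \eqref{eq:F} with $m_0=0$. By \eqref{eq:func} and the congruence $(A\one)_j\equiv b_j$, the function $F_N^0(2\pi ik/N)$ satisfies the same recursion. So $\gamma^0(k):=f(k)/F^0_N(2\pi ik/N)$ is $2$-periodic on $\Z^n$.

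Since $f$ is $N$-periodic and $N$ is odd, the second equation of \eqref{eq:func} gives, for $v\in\{0,1\}^n$,
\begin{equation}\label{eq:gamma}
\frac{\gamma^0(k+v)}{\gamma^0(k)}=\frac{F_N^0(2\pi ik/N)}{F_N^0(2\pi ik/N+2\pi iv)}
=(-1)^{k\cdot Av}\,i^{-Nv\cdot Av}\,(1+x)^v\,e^{-v\cdot(A\ell+H_Nb)/2}.
\end{equation}
The modulus of this ratio is independent of $k$, so $|\gamma^0|$ is constant by $2$-periodicity. Now take geometric means over the box $|k_j|<N/2$. That of $|f|$ is $1$ by Lemma \ref{lem:Psi}, and that of $|F_N^0|$ tends to $1$ by \eqref{eq:prod}. Hence $|\gamma^0|\to1$.

For $v\in\Kk$, Lemma \ref{lem:colours}(i) shows that the right side of \eqref{eq:gamma} equals
\[
(-1)^{v\cdot Av/2}\,(1+x)^v\,(-x)^{-Av/2}=\fs(v).
\]
In particular $\fs$ is a character of $\Kk\subset\F_2^n$, and $m_0$ exists. The function $\gamma(k):=e^{-2\pi im_0\cdot k}\gamma^0(k)/\gamma^0(0)$ is invariant under $\Kk$. As $A$ is symmetric, its frequencies lie in $\Lambda$. By \eqref{eq:gamma}, the sum $\sum_{k\in\F_2^n}\gamma(k+v)\overline{\gamma(k)}$ is $2^n$ if $v\in\Kk$, and $0$ otherwise. Summing over $v$ gives the value of $|c_0|^2$. Finally, \eqref{eq:gamma} depends on $N$ only through $N$ modulo $4$ and $e^{H_N/2}=\pm\sqrt{-p}$.
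\end{proof}

\section{Asymptotics of sums of quantum dilogarithms}\label{sec:analysis}

\subsection{Statement}
In this section $Q$ is any symmetric rational $n\times n$ matrix, and $\Lambda=\Z^n+Q\Z^n$. We fix $\ell\in\C^n$ with $u_j:=e^{\ell_j}\ne1$, vectors $L_N\in\C^n$ with $L_N/N\to m_*\in\R^n$, and a function $\gamma(k)=\sum_{m\in\Lambda/\Z^n}c_me^{2\pi im\cdot k}$. The integer $N$ runs through an infinite set on which the numbers $e^{i\pi NQ_{jk}}$ and $e^{2\pi iL_{N,j}}$ are constant. Define $F_N$ by \eqref{eq:F}. We assume that $\gamma(k)F_N(2\pi ik/N)$ is $N$-periodic in each $k_j$, and we denote its sum over $(\Z/N)^n$ by $\Sigma_N$.

Write $z=s+i\theta$ with $s,\theta\in\R^n$. For $m\in\Lambda$ and $z\in\Uu^n$ put
\[
W_m(z)=\sum_j\Li_2(-e^{z_j})+\tfrac12z\cdot Qz+2\pi i(m+m_*)\cdot z .
\]
A \emph{critical sequence} is a sequence of pairs $(z,m)\in\Uu^n\times\Lambda$ such that $|\theta_j|\le\pi$ for all $j$ and $\nabla W_m(z)\to0$. Let $v_*\in[-\infty,\infty)$ be the supremum of $\limsup\Vv(e^z)$ over all critical sequences.

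\begin{teo}\label{teo:sum}
(i) We have $\limsup\frac{2\pi}N\log|\Sigma_N|\le v_*$.

\smallskip\noindent(ii) Assume that $L_N=L$ is constant, and that $W_0$ has a critical point $z^0$ with $-\pi<\Im z_j^0<0$ and $\Vv(e^{z^0})=v_*$. Assume also that $z\to z^0$ along every critical sequence with $\Vv(e^z)\to v_*$. Then
\[
|\Sigma_N|=N^{n/2}e^{Nv_*/2\pi}\Big(\frac{|c_0\,\mathfrak a|}{|\det W_0''(z^0)|^{1/2}}+O(1/N)\Big),
\]
where $\mathfrak a=\exp\big(L\cdot z^0-\frac1{2\pi i}\sum_j\ell_j\Log(1+e^{z^0_j})\big)$.
\end{teo}

\subsection{Heights and chains}
The function $\Im W_m$ extends continuously to $\C^n$ as
\[
V_m(z)=\sum_j\psi(z_j)+s\cdot Q\theta+2\pi(m+m_*)\cdot s .
\]
To keep the deformations in a bounded region, we fix $s^0\in\R^n$ and $\epsilon>0$, and we work with $\tV_m=V_m+\epsilon|s-s^0|^2$. Two identities on $\Uu^n$ will be used:
\begin{align}
\partial_{\theta_j}\tV_m&=\xi_j(z):=(Qs)_j-\log|1+e^{z_j}|,\label{eq:xi}\\
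s\cdot\nabla_s\tV_m&=\tV_m-\Vv(e^z)+\epsilon\big(|s|^2-|s^0|^2\big).\label{eq:euler}
\end{align}
The second follows from $\psi=D(-e^z)+s\,\partial_s\psi$. Note that $\xi$ is periodic in $\theta$ and independent of $m$, and that $\xi_j=+\infty$ where $e^{z_j}=-1$.

Put $y^m=e^{Nm\cdot z}$ and $y_j=e^{Nz_j}$. By \eqref{eq:func}, there are non-zero constants $\beta_j$, independent of $N$, such that
\begin{equation}\label{eq:transl}
F_N(z+2\pi ie_j)=\beta_j\,\frac{y^{Qe_j}}{1-u_jy_j}\,F_N(z).
\end{equation}
Let $\mathcal R$ be the space of fractions $r=r_0/\prod_j(1-u_jy_j)^{k_j}$, where $r_0$ is a finite linear combination of the $y^m$, $m\in\Lambda$. In what follows, a \emph{translation} is an element of $2\pi i\Z^n$. Translations act on the functions $rF_N$, hence on $\mathcal R$, independently of $N$. Define
\[
\tV_r(z)=\tV_0(z)+2\pi\Big(\max_mm\cdot s-\sum_jk_j\max(s_j,0)\Big),
\]
where $m$ runs over the exponents occurring in $r_0$. This does not depend on the way $r$ is written, and it is invariant under simultaneous translation of $z$ and $r$.

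Translate $z$ and $r$ so that $-\pi\le\theta_j<\pi$ for all $j$. We call $r$ \emph{regular} at $z$ if it can then be written with $k_j=0$ whenever $s_j=0$. By \eqref{eq:transl}, this is an open condition. It persists as $\theta$ moves, provided that no $\theta_j$ with $s_j=0$ reaches $\pi+2\pi\Z$ from below. On a compact set where $r$ is regular, $rF_N$ is holomorphic for large $N$, and Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:bound}
|rF_N|\le\exp\Big(\frac N{2\pi}\big(\tV_r+o(1)\big)\Big).
\end{equation}

A \emph{chain} is a finite sum $\mu=\sum c\otimes r$. Here $c$ is a compactly supported normal current in $\C^n$, that is, $c$ and $\partial c$ have finite mass \cite[Section 4.1]{Fe}, and $r$ is regular on the support of $c$. The tensor product is over $\C$, and we identify $c\otimes r$ with its simultaneous translates. We say that $\mu$ has \emph{height at most $h$} if it has an expression in which $\tV_r\le h$ on the support of $c$, for each term. Chains do not depend on $N$. For an $n$-chain and large $N$ put
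\[
\langle\mu\rangle_N=\sum\int_crF_N\,dz_1\wedge\dots\wedge dz_n .
\]
This vanishes on boundaries. By \eqref{eq:bound}, it is at most $e^{N(h+o(1))/2\pi}$ in modulus if $\mu$ has height at most $h$.

Near a point of $\Uu^n$, collect all translates of the terms of $\mu$. Expand each denominator in powers of $y_j$ if $s_j<0$, and of $y_j^{-1}$ if $s_j>0$. This gives a series $\sum_m\mu_m\otimes y^m$, whose coefficients are currents on $\Uu^n$. We call them the \emph{modes} of $\mu$. They depend linearly on $\mu$, and taking modes commutes with $\partial$ and with multiplication by smooth periodic forms. Two further properties follow at once from the geometric series.
\begin{enumerate}[label=(M\arabic*)]
\item If $\mu$ has height at most $h$, then $\mu_m$ is supported in $\{\tV_m\le h\}$.
\item If $\mu$ is supported in a small ball $B\Subset\Uu^n$, then subtracting finitely many terms $\mu_m|_B\otimes y^m$ leaves a chain of arbitrarily low height.
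\end{enumerate}

For a smooth homotopy from the identity to a map $\mathcal T$, we denote by $\mathcal Pc$ the image of $[0,1]\times c$. Thus $\partial\mathcal P+\mathcal P\partial=\mathcal T-1$. We also fix a smooth function $\sg\colon\R\to[-1,1]$ with $t\sg(t)>0$ for $t\ne0$, and $\sg(t)=\pm1$ for $\pm t\ge1$.

\subsection{Integral representation}

\begin{lem}\label{lem:cycle}
For every $h_0\in\R$ there is an $n$-chain $\mu$, supported in $\{|s_j|\le1\}$, such that $\partial\mu$ has height at most $h_0$ and
\[
\Sigma_N=\Big(\frac N{2\pi i}\Big)^n\Big(\langle\mu\rangle_N+O(e^{Nh_0/2\pi})\Big).
\]
Over the cube $(-\pi,0)^n$, the projection $z\mapsto\theta$ sends the mode $\mu_0$ to $c_0$ times the fundamental current of the cube.
\end{lem}

\begin{proof}
Choose a smooth function $\chi_0$ with compact support in $(-2\pi,\pi)$ and with $\sum_l\chi_0(t+2\pi l)=1$. It equals $1$ on $[-\pi,0]$. Put $\chi(\theta)=\prod_j\chi_0(\theta_j)$, and extend $c_m$ periodically to $\Lambda$. Poisson summation gives
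\begin{equation}\label{eq:poisson}
\Sigma_N=\Big(\frac N{2\pi i}\Big)^n\sum_{m\in\Lambda}c_m\int_{i\R^n}\chi\,y^mF_N\,dz .
\end{equation}
At the points $2\pi ik/N$ we have $y_j=1$. So the periodicity of the summand and \eqref{eq:transl} give $e^{2\pi iNm_j}\beta_jc_m=(1-u_j)c_{m+Qe_j}$. With $\pi_{j,0}=1/(1-u_j)$ and $\pi_{j,1}=-u_j/(1-u_j)$, this can be rewritten as
\begin{equation}\label{eq:junction}
c_{m+Qe_j}\,(y^{m+Qe_j}F_N)(z)=\sum_{\iota=0,1}\pi_{j,\iota}\,c_{m+\iota e_j}\,(y^{m+\iota e_j}F_N)(z+2\pi ie_j).
\end{equation}

Since $\pi_{j,0}+\pi_{j,1}=1$, we may split each term of \eqref{eq:poisson} into copies indexed by $\iota\in\{0,1\}^n$, with weights $\pi_\iota=\prod_j\pi_{j,\iota_j}$. We move each copy separately. Let $\eta$ be a smooth function equal to $0$ on $(-\infty,-\pi]$ and to $1$ on $[0,\infty)$. Define $s^{m,\iota}\colon\R^n\to\R^n$ by
\[
s^{m,\iota}_j(\theta)=-\sg\Big(m_j+\frac{(Q\theta)_j}{2\pi}-\iota_j\eta(\theta_j)\Big).
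\]
Let $C^t_{m,\iota}$ be the graph $\{ts^{m,\iota}(\theta)+i\theta\}$, weighted by $\chi$. Consider the series
\[
\sum_{m,\iota}c_m\pi_\iota\,C^t_{m,\iota}\otimes y^m,\qquad0\le t\le1 .
\]

The boundary of $C^t_{m,\iota}$ comes from $d\chi$. For each $j$ it has a lower part, where $\theta_j<-\pi$, and an upper part, where $\theta_j>0$. Fix $j$, $m$, and the $\iota_k$ with $k\ne j$. The two lower parts with exponent $m+Qe_j$ have the same graph. Its translate by $2\pi ie_j$ is the graph of each of the two upper parts with exponent $m+\iota_je_j$. As $\chi_0'(t+2\pi)=-\chi_0'(t)$ for $t<-\pi$, these four parts cancel by \eqref{eq:junction}. Every boundary part belongs to exactly one such group.

For large $|m_j|$, the function $s_j^{m,\iota}$ is the constant $-\mathrm{sign}(m_j)$, and the other components of $s^{m,\iota}$ do not involve $m_j$. Fix $N$, and integrate by parts in the variables $\theta_j$ for which $|m_j|$ is large. We find that the integrals over the $C^t_{m,\iota}$, and over the prisms swept out by their boundary parts, decay faster than any power of $|m|$. So we may apply Stokes' theorem term by term and cancel the prisms in groups of four. The integral of the series is therefore the same at $t=1$ as at $t=0$, where it is the sum in \eqref{eq:poisson}.

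At $t=1$, the term of exponent $m$ has height at most $C-2\pi\sum_j|m_j|$. Its integral is at most $e^{N(C-\sum_j|m_j|)}$ in modulus, with $C$ independent of $m$ and $N$. Let $\mu$ be the series truncated at a large enough value of $|m|$. Only groups with large exponents are broken by the truncation, so $\partial\mu$ has height at most $h_0$. Over the cube $(-\pi,0)^n$ we have $\chi=1$, no other translate contributes, and $\sum_\iota\pi_\iota=1$. This gives the last assertion.
\end{proof}

\subsection{Lowering the cycle}
Fix $h_0$. By \eqref{eq:euler}, and because $\Vv$ is bounded, we can choose $R\ge\sqrt n$ such that
\begin{equation}\label{eq:inward}
s\cdot\nabla_s\tV_m>0\quad\text{whenever }|s|\ge R\text{ and }\tV_m\ge h_0 .
\end{equation}
A \emph{cycle} will mean an $n$-chain supported in $\{|s|\le R\}$ whose boundary has height at most $h_0$. Two cycles are \emph{homologous} if they differ by the boundary of a chain.

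\begin{lem}\label{lem:deform}
Let $h\ge h_0+1$, and let $\Oo\Subset\{|\theta_j|<\pi\}$ be an open set, possibly empty. Assume that whenever $z\in\Uu^n$ is a critical point of some $\tV_m$ with $\tV_m(z)=h$ and all $|\theta_j|\le\pi$, we have $m=0$ and $z\in\Oo$. Then there is $\delta>0$ with the following property. Every cycle of height at most $h+\delta$ is homologous to a cycle $c\otimes1+\mu''$, where $c$ is supported in $\Oo$ and $\mu''$ has height at most $h-\delta$.
\end{lem}

\begin{proof}
\underline{Step 1: Constants and charts.}
The pairs $(z,m)$ with $|s|\le R$, $|\theta_j|\le\pi$ and $|\nabla\tV_m(z)|\le1$ form a compact set. Let $\Oo'\subset\Oo$ be a compact neighbourhood of the critical points in the statement. Translations permute the germs of the functions $\tV_m$. So there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:PS}
|\nabla\tV_m(z)|\ge4\eta\quad\text{if }|s|\le R\text{ and }|\tV_m(z)-h|\le\eta,
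\end{equation}
unless $(z,m)$ is a translate of a pair in $\Oo'\times\{0\}$.

The set $Z=\{|s|\le R,\ |\xi|\le\eta\}$ is compact modulo translations, and it avoids the points where some $e^{z_j}=-1$. Cover it by the translates of finitely many small balls
\[
B_\alpha\Subset B_\alpha'\Subset\Uu^n\cap\{|\xi|<3\eta\}.
\]
We arrange that $B'_\alpha\subset\Oo$ whenever $B_\alpha'$ meets a translate of $\Oo'$; call these balls \emph{exceptional}. Choose smooth periodic functions $\chi_\alpha$, supported in the translates of $B_\alpha$, such that $\chi=\sum\chi_\alpha$ equals $1$ near $Z$.

If $z\in B'_\alpha$ and $z+2\pi il\in B'_\beta$ with $l_j\ne0$, then $s_j\ne0$, because both points lie in $\Uu^n$. By compactness, $|s_j|\ge\delta_1$ for a constant $\delta_1>0$. We choose $\delta$ last, small compared with all the constants that appear. A chain will be called \emph{low} if it has height at most $h-\delta$.

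\smallskip\noindent\underline{Step 2: Moving in the $\theta$ direction.}
The vector field $\dot s=0$, $\dot\theta_j=-\sg(\xi_j)$ is smooth and periodic. It equals $\dot\theta_j=-1$ near $e^{z_j}=-1$, so its flow preserves regularity. By \eqref{eq:xi}, every $\tV_r$ decreases along the flow at the same rate $\sum_j\xi_j\sg(\xi_j)$.

The decrease in time $1$ is a continuous periodic function of the end point, and it is positive where $\xi\ne0$. So it is at least $2\delta$ at the end points with $|s|\le R$ and $|\xi|\ge\eta$. Let $\mu$ be a cycle of height at most $h+\delta$, and replace it by $\mu+\partial\mathcal P\mu=\mathcal T\mu-\mathcal P\partial\mu$. The new cycle, still denoted $\mu$, has height at most $h+\delta$. Moreover $(1-\chi)\mu$ and $\mu\llcorner d\chi$ are low.

\smallskip\noindent\underline{Step 3: Moving each mode in the $s$ direction.}
Let $\kappa_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $(-2,2)$. On $B'_\alpha$, consider for each $m$ the vector field
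\[
\dot\theta=0,\qquad\dot s=-\kappa_0\Big(\frac{\tV_m-h}\delta\Big)\frac{\nabla_s\tV_m}{\sqrt{1+|\nabla_s\tV_m|^2}} .
\]
Run it for a time $t_0$, independent of $\delta$, so short that trajectories from $B_\alpha$ stay in $B_\alpha'$. By \eqref{eq:inward} they stay in $\{|s|\le R\}$. Let $\mathcal P_m$ be the corresponding prism operator. For a chain $\nu$ supported in $B_\alpha$ put
\[
\mathcal P_\alpha\nu=\sum_m\mathcal P_m(\nu_m|_{B_\alpha})\otimes y^m,\qquad\mathcal T_\alpha=1+\partial\mathcal P_\alpha+\mathcal P_\alpha\partial .
\]
The operator $\mathcal P_\alpha$ is linear and kills chains of height at most $h-2\delta$. So the sum is finite by (M2), and $\mathcal P_\alpha$ does not increase heights.

Leave aside the mode $m=0$ in the exceptional balls. For the other modes, \eqref{eq:PS} and $|\xi|<3\eta$ give $|\nabla_s\tV_m|\ge\eta$ where $|\tV_m-h|\le\delta$. There $\tV_m$ decreases at rate at least $\eta^2/2$. Take $2\delta<t_0\eta^2/2$. If $\nu$ has height at most $h+\delta$, then $\mathcal T_\alpha\nu$ is low, up to a term $c\otimes1$ supported in $\Oo$.

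\smallskip\noindent\underline{Step 4: Changing charts.}
Let $\nu$ have height at most $h+\delta$ and be supported, modulo translations, in both $B_\alpha$ and $B_\beta$. We claim that $\mathcal P_\alpha\nu-\mathcal P_\beta\nu$ is low. By (M1) and (M2), it suffices to treat $\nu=c\otimes y^m$ in the chart $B_\alpha$.

Translating to $B_\beta$ replaces $y^m$ by a constant multiple of a monomial, times powers of $1-u_jy_j$ for indices with $|s_j|\ge\delta_1$. So it replaces $y^m$ by a multiple of a single monomial $y^{m'}$, plus a remainder whose height is lower by at least $2\pi\delta_1>3\delta$. The translation identifies $\tV_m$ with $\tV_{m'}$, and hence $\mathcal P_m$ with $\mathcal P_{m'}$. The remainder is killed by $\mathcal P_\beta$. Therefore $\mathcal P_\alpha\nu-\mathcal P_\beta\nu$ is the prism $\mathcal P_{m'}c$ tensored with the remainder, and it is low.

\smallskip\noindent\underline{Step 5: Patching.}
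Put $\mu'=\mu+\partial\sum_\alpha\mathcal P_\alpha(\chi_\alpha\mu)$. We have $\partial(\chi_\alpha\mu)=\chi_\alpha\partial\mu-\mu\llcorner d\chi_\alpha$, and $\mathcal P_\alpha$ kills $\chi_\alpha\partial\mu$. Hence
\[
\mu'=(1-\chi)\mu+\sum_\alpha\mathcal T_\alpha(\chi_\alpha\mu)+\sum_\alpha\mathcal P_\alpha(\mu\llcorner d\chi_\alpha).
\]
The first two terms have the required form, by Steps 2 and 3. In the third, write $\mu=(1-\chi)\mu+\sum_\beta\chi_\beta\mu$. Modulo low chains, Step 4 turns it into
\[
\sum_{\alpha,\beta}\mathcal P_\beta(\chi_\beta\mu\llcorner d\chi_\alpha)=\sum_\beta\mathcal P_\beta(\chi_\beta\mu\llcorner d\chi),
\]
which is low by Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{teo:sum}}
Let $h_1\in\R$, and let $z$ be a critical point of $\tV_m$ with $|\theta_j|\le\pi$ and $\tV_m(z)\ge h_1$. By \eqref{eq:euler},
\[
h_1\le\Vv(e^z)-\epsilon|s|^2+\epsilon|s^0|^2 .
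\]
So $\epsilon|s|^2$ is bounded as $\epsilon\to0$, and $|\nabla W_m(z)|=2\epsilon|s-s^0|=O(\sqrt\epsilon)$. If such points exist for a sequence $\epsilon\to0$, they form a critical sequence with $\liminf\Vv(e^z)\ge h_1$.

\smallskip\noindent\underline{Proof of (i).}
Take $h_1>v_*$, $h_0=h_1-1$ and $s^0=0$. Choose $\epsilon$ so small that there is no critical value $\ge h_1$. Let $\mu$ be given by Lemma \ref{lem:cycle}, and let $h$ be the infimum of the heights of the cycles homologous to $\mu$. If $h\ge h_1$, Lemma \ref{lem:deform} with $\Oo=\emptyset$ contradicts the definition of $h$. So $h<h_1$, and $\Sigma_N=O(N^ne^{Nh_1/2\pi})$.

\smallskip\noindent\underline{Proof of (ii).}
Take $h_1=v_*$, $h_0=v_*-1$ and $s^0=\Re z^0$. On the slab $\{-\pi<\theta_j<0\}$, the Hessian
\[
W_0''=Q-\diag\Big(\frac{e^{z_j}}{1+e^{z_j}}\Big)
\]
has positive definite imaginary part. So $V_0$ and $\tV_0$ are strictly convex in $s$ and strictly concave in $\theta$. In particular $z^0$ is the only critical point of $\tV_0$ in the slab, and its value is $v_*$.

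By hypothesis, the critical points of level $\ge v_*$ tend to $z^0$ as $\epsilon\to0$. They eventually have $m=0$, since $\nabla W_m(z^0)=2\pi im$. So for small $\epsilon$ the only one is $(z^0,0)$. As in (i), the cycle $\mu$ is homologous to cycles of height arbitrarily close to $v_*$, or lower. Apply Lemma \ref{lem:deform} with $h=v_*$, and with $\Oo$ a small ball around $z^0$. We obtain a homologous cycle $\mu'=c\otimes1+\mu''$.

Let $\chi(\theta)$ have compact support in $(-\pi,0)^n$ and equal $1$ near the projection of $\Oo$. Put $c'=\chi\mu_0'=c+\chi\mu''_0$. By (M1),
\[
\langle\mu\rangle_N=\langle c'\otimes1\rangle_N+O(e^{N(v_*-\delta')/2\pi})
\]
for some $\delta'>0$. Moreover $\partial c'=\chi(\partial\mu)_0-\mu_0''\llcorner d\chi$ is supported in a compact subset of $\{V_0<v_*\}$.

Retract the slab linearly onto $\{s=s^0\}$. By convexity in $s$, we have $V_0\ge v_*$ on $\{\theta=\Im z^0\}$, so the support of $\partial c'$ misses that set. By concavity in $\theta$, its image under the retraction lies in $\{V_0<v_*\}$. By convexity again, so does the prism $\mathcal P\partial c'$. Hence replacing $c'$ by its image changes the integral by another error of the same kind.

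The current $\mu_0'-\mu_0$ is the boundary of an $(n+1)$-dimensional current, whose projection to the $n$-dimensional cube vanishes. By Lemma \ref{lem:cycle}, the image of $c'$ is therefore $c_0\chi$ times the plane $s^0+i\R^n$. After decreasing $\delta'$, we get
\[
\Sigma_N=c_0\Big(\frac N{2\pi}\Big)^n\int_{\R^n}\chi(\theta)F_N(s^0+i\theta)\,d\theta+O(e^{N(v_*-\delta')/2\pi}).
\]
On this plane, $\Im W_0$ has a unique maximum, at the non-degenerate critical point $z^0$. The formula now follows from \eqref{eq:semi} and Laplace's method.\hfill$\Box$

\section{Asymptotics of the QHI}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{teo:triang}]
We use Proposition \ref{prop:fourier}. Passing to subsequences, we may assume that $\gamma$, $e^{i\pi NQ_{jk}}$ and $e^{2\pi iL_{N,j}}$ are constant, and that $H_N/N\to i\vartheta$ with $e^{i\vartheta}=p_*$. Then Section \ref{sec:analysis} applies with $m_*=m_0+\vartheta b/4\pi$. We have
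\[
\partial_jW_m=-\log(1+e^{z_j})+\tfrac12(Az)_j+2\pi i(m+m_*)_j .
\]
Consider a critical sequence and put $x=e^z$. Since $2(m+m_0)\in\Z^n$, exponentiating $2\partial_jW_m\to0$ gives \eqref{eq:approx}. For $v\in\Kk$ we have $m\cdot v\in\Z$, $b\cdot v=0$ and $e^{2\pi im_0\cdot v}=\fs(v)$. So exponentiating $v\cdot\nabla W_m\to0$ gives \eqref{eq:approxsign}. We conclude by Theorem \ref{teo:sum}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:LLR}]
The symmetry defect is bounded, and $|\bp_N|\to1$. So every subsequence has a further subsequence to which Theorem \ref{teo:triang} applies. The bound it gives is at most $0$ by Proposition \ref{prop:gap}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By \eqref{eq:load}, we have $p_*=-\varepsilon$. Case (c) follows from Theorem \ref{teo:triang} and Proposition \ref{prop:gap}(ii).

In case (b), let $v(M)$ be the supremum in Theorem \ref{teo:triang} for $p_*=1$. By Proposition \ref{prop:gap}(i), $v(M)\le\Vol(M)$. If equality held, a diagonal argument would give a sequence satisfying \eqref{eq:approx} and \eqref{eq:approxsign} with $\Vv(x)\to\Vol(M)$. This sequence would converge to $x^{hyp}$. Lemma \ref{lem:colours} would then force $\fs(v)=1$ for all $v\in\Kk$, so $M$ would be unobstructed.

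In case (a), take $H_N=l\kappa(\lambda)/2$ and $m_0=0$, so that $L_N$ is constant. By \eqref{eq:geo}, the point $z^0$ is a critical point of $W_0$ in the slab $\{-\pi<\theta_j<0\}$. Critical sequences satisfy \eqref{eq:approx} with $p_*=1$. So Proposition \ref{prop:gap}(i) shows that $v_*=\Vol(M)$ and that the hypotheses of Theorem \ref{teo:sum}(ii) hold. By \eqref{eq:L} and \eqref{eq:geo}, the terms involving $\ell$ cancel in $\mathfrak a$, which equals $\exp(l\kappa(\lambda)\,b\cdot z^0/8\pi i)$. Together with Proposition \ref{prop:fourier}, this gives the stated equivalent with
\begin{equation}\label{eq:C}
C=C_0\,\sqrt{|\Kk|}\;\Big|\exp\Big(\frac{l\kappa(\lambda)\,b\cdot z^0}{8\pi i}\Big)\Big|\;
\Big|\det\Big(A-2\diag\Big(\frac{x_j^{hyp}}{1+x_j^{hyp}}\Big)\Big)\Big|^{-1/2}.
\end{equation}
This constant is the same on each of the finitely many subsequences into which the odd integers must be split to apply Theorem \ref{teo:sum}.
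\end{proof}

\end{document}
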